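\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\caln}{\mathcal N}
\newcommand{\calt}{\mathcal T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title[Graded roots and deformations]{Graded roots and the arithmetic genus in $Z_K^2$--constant deformations of surface singularities}
\author{Claude}
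\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a deformation of Gorenstein normal surface singularities with rational homology sphere links, in which the self-intersection of the canonical cycle of the minimal resolution is constant. N\'emethi conjectured that the topological lattice cohomology $\bH^0$, the module of the graded root, is constant as well.

We disprove this conjecture. It fails for the hypersurfaces $(xy-tz^2)^2=x^s+y^s+z^s$ for every odd $s\geq 7$, and for $s=7$ semicontinuity fails in both directions. We also construct Gorenstein families with constant $Z_K^2$ in which the lowest level of the root, equivalently the arithmetic genus, jumps by any prescribed positive integer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{} Let $(X,o)$ be a complex normal surface singularity whose link is a rational homology sphere. The exceptional curves of a good resolution generate a lattice, which carries the Riemann--Roch function $\chi$. The connected components of the sublevel sets of $\chi$ form a tree, the {\it graded root} \cite{N05}. The cohomology groups of these sets form the {\it lattice cohomology} $\bH^*(X)$ \cite{N08}, whose part $\bH^0(X)$ is determined by the root.

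Both objects depend only on the link, and they refine classical numerical invariants. For a non-rational germ the lowest level of the root is $1-p_a$, where $p_a$ is Wagreich's arithmetic genus \cite{W70}. The Euler characteristic of $\bH^*(X)$ is the normalized Seiberg--Witten invariant of the link \cite{N11}.

\subsection{} The link usually changes in a deformation, and one would like to know which of its invariants survive under a weak equisingularity condition. For Gorenstein germs a basic condition is the constancy of $Z_K^2$, the self-intersection of the canonical cycle on the minimal resolution. By a theorem of Laufer \cite{La83}, it is equivalent to the existence of a very weak simultaneous resolution after a finite base change. N\'emethi proposed the following statement \cite[Conjecture 11.3.39]{N22}. We use the formulation of \cite[11.5]{NS26}, where it is listed as open.

\vspace{2mm}

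{\bf Conjecture:} {\em In a $Z_K^2$--constant deformation of Gorenstein normal surface singularities with rational homology sphere links, the topological lattice (co)homology in degree zero is constant.}

\vspace{2mm}

\'Agoston and N\'emethi \cite{AN21} checked this for a family with $Z_K^2=-12$ whose topological type varies. Superisolated germs with rational unicuspidal tangent cone point in the same direction: their graded root, like their $Z_K^2$, depends only on the degree of the cone \cite{FLMN06,BL14}.

\subsection{} We show that the Conjecture is false, already for hypersurfaces. The notation for $\Z[U]$--modules is recalled in \ref{ss:LC}. The rank of $\ker U$ on $\bH^0$ is the number of leaves of the root.

\begin{theorem}\label{th:A}
Let $s=2k+1\geq 7$, and for small $t$ consider the germs at the origin
$$X_t=\{(xy-tz^2)^2=x^s+y^s+z^s\}\subset \C^3.$$

(a) Each $X_t$ is an isolated singularity with rational homology sphere link and $Z_K^2=-(s-1)^2$.

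(b) The kernel of $U$ on $\bH^0(X_t)$ has rank $k+1$ for $t\neq 0$, and rank at least $k^2-2k+3$ for $t=0$. In particular, the two modules are not isomorphic.

(c) For $s=7$ and $t\neq0$ one has
\begin{align*}
\bH^0(X_0)&=\calt^+_{-8}\oplus\calt_{-8}(2)\oplus\calt_{-6}(1)^{2}\oplus\calt_0(1)^{2},\\
\bH^0(X_t)&=\calt^+_{-8}\oplus\calt_{-8}(3)\oplus\calt_0(1)^{2}.
\end{align*}
Neither of the two reduced modules is a subquotient of the other.
\end{theorem}

The two roots in (c) have the same lowest level, so one might hope that at least this level is always preserved. Our second result excludes this weakening of the Conjecture.

\begin{theorem}\label{th:B}
For every $r\geq1$ there is a one-parameter deformation $\{X_t\}$ of Gorenstein normal surface singularities with rational homology sphere links, such that $Z_K^2=-108r$ for all $t$, while
$$p_a(X_0)=12r+1 \qquad\mbox{and}\qquad p_a(X_t)=11r+1 \quad (t\neq0).$$
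\end{theorem}

In both theorems the nearby fibre has a single singular point. Moreover, the modules are distinguished by data which are preserved by dualizing, so the homological version fails too.

The two constructions have the same geometry. The exceptional curve of a partial resolution of $X_t$ is a smooth rational curve, which breaks into a nodal curve at $t=0$. Hence the graph of $X_t$ has one node, while the graph of $X_0$ has several. After reduction to the nodes, the weight function of $X_t$ is the restriction of the weight function of $X_0$ to the diagonal. The invariant $Z_K^2$ does not change under this restriction, but the root also detects minima away from the diagonal. These are local minima in Theorem \ref{th:A} and global ones in Theorem \ref{th:B}.

\subsection{} Section \ref{s:prel} recalls lattice cohomology and the Reduction Theorem of \cite{LN15}. In section \ref{s:graphs} we introduce the relevant pairs of graphs and compute their canonical cycles and weight functions. Section \ref{s:hyp} treats the hypersurface family. In section \ref{s:pa} we construct the families of Theorem \ref{th:B} from graded rings of dimension three.

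\section{Preliminaries}\label{s:prel}

General references for this section are \cite{N05,N08,N22}.

\subsection{Resolution graphs} Let $\Gamma$ be the graph of a good resolution of $(X,o)$, with exceptional curves $E_v$. The link is a rational homology sphere exactly when $\Gamma$ is a tree and all $E_v$ are rational; we assume this throughout. A {\it node} is a vertex of valency at least three. The lattice $L=\bigoplus_v\Z E_v$ has a negative definite intersection form. Define $Z_K\in L\otimes\Q$ and $\chi:L\to\Z$ by
$$(Z_K,E_v)=(E_v,E_v)+2,\qquad \chi(l)=-(l,l-Z_K)/2.$$
The arithmetic genus is $p_a=\max_{l>0}(1-\chi(l))$. For non-rational germs it equals $1-\min_L\chi$. For all germs in this article the minimal resolution is good, and we work on it.

\subsection{Lattice cohomology}\label{ss:LC} Let $w$ be an integer valued function on $\Z^\nu$ or on $\Z_{\geq0}^\nu$ with finite sublevel sets. Denote by $S_n\subset\R^\nu$ the union of the unit lattice cubes, of any dimension, all of whose vertices have weight at most $n$. Set
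$$\bH^q(w)=\bigoplus_{n}H^q(S_n,\Z).$$
The $n$-th summand has degree $2n$, and $U$ acts by restriction from $S_n$ to $S_{n-1}$. Reduced cohomology of the non-empty $S_n$ gives $\bH^q_{red}(w)$. We write $\bH^*(X)$ for the module associated with $\chi$ on $L$.

Let $\calt^+_{2n}$ be $\Z[U,U^{-1}]/U\Z[U]$, graded so that $U$ has degree $-2$ and the lowest degree is $2n$. Let $\calt_{2n}(j)$ be its submodule $\ker U^j$, which has rank $j$.

By definition, the rank of $\ker U$ on $\bH^0(w)$ counts the components of the sets $S_n$ which do not meet $S_{n-1}$. In particular, it is at least the number of {\it strict local minima} of $w$, that is, of lattice points all of whose neighbours have larger weight.

\subsection{The Reduction Theorem} A set $\caln$ of vertices is a {\it set of bad vertices} if $\Gamma$ becomes a rational graph when the self-intersections of these vertices are sufficiently decreased. For $\bm=(m_v)_{v\in\caln}\in\Z_{\geq0}^{\caln}$ put
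\begin{equation}\label{eq:w}
w(\bm)=\min\{\chi(l)\,:\, l\in L \mbox{ has $E_v$--coefficient $m_v$ for all } v\in\caln\}.
\end{equation}

\begin{theorem}\label{th:red} \cite{LN15}
If $\caln$ is a set of bad vertices, then $\bH^*(X)\simeq\bH^*(w)$ as graded $\Z[U]$--modules. In particular, $\min\chi=\min w$.
\end{theorem}

In \cite{LN15} the weight of $\bm$ is defined as $\chi(x(\bm))$ for a distinguished cycle $x(\bm)$, and section 3 of that article shows that this cycle attains the minimum in (\ref{eq:w}). The nodes of a minimal good resolution graph always form a set of bad vertices.

\section{Merging the nodes of a graph}\label{s:graphs}

\subsection{The graphs $\Gamma$ and $\Gamma^*$}\label{ss:graphs} Fix an integer $\delta\geq2$ and a finite tree with vertex set $\caln$. Let $\nu_v$ be the valency of $v$ in this tree. For each $v\in\caln$ fix a list $A_v$ of at least three integers $\alpha\geq2$, with repetitions allowed, and a rational number $e_v>0$ such that
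$$\beta_v:=\sum_{\alpha\in A_v}\frac1\alpha-e_v\in\Z.$$

We build a graph $\Gamma$ from these data. On each edge of the tree insert a string of $\delta-1$ vertices with self-intersection $-2$. For each $\alpha\in A_v$ attach to $v$ a leg of $\alpha-1$ vertices with self-intersection $-2$. Finally, give $v$ the self-intersection $-b_v$, where
\begin{equation}\label{eq:b}
b_v=e_v+\nu_v+\sum_{\alpha\in A_v}\Big(1-\frac1\alpha\Big)=\nu_v+|A_v|-\beta_v.
\end{equation}
The set of nodes of $\Gamma$ is $\caln$, and $b_v\geq2$ for all $v$.

The {\it merged graph} $\Gamma^*$ is the star--shaped graph given by the same construction for the tree with one vertex, the list $\bigsqcup_vA_v$ and the number $\sum_ve_v$.

Let $Z$ be the rational cycle with coefficient $1$ on the nodes and on the strings between them, and with coefficients $\frac{\alpha-1}{\alpha},\ldots,\frac1\alpha$ along each leg, starting from the node. By (\ref{eq:b}),
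\begin{equation}\label{eq:Z}
(Z,E_v)=-e_v \ \mbox{ for } v\in\caln,\qquad (Z,E_v)=0\ \mbox{ for } v\notin\caln.
\end{equation}

\begin{lemma}\label{lem:K}
Assume that for some integer $a$
\begin{equation}\label{eq:Gor}
\nu_v-2+\sum_{\alpha\in A_v}\Big(1-\frac1\alpha\Big)=a\,e_v\qquad\mbox{for all } v\in\caln.
\end{equation}
Then $Z_K^2=-(a+1)^2\sum_ve_v$ for both $\Gamma$ and $\Gamma^*$.
\end{lemma}

\begin{proof}
By (\ref{eq:b}) and (\ref{eq:Gor}) one has $2-b_v=-(a+1)e_v$. Hence $Z_K=(a+1)Z$ by (\ref{eq:Z}), and $Z^2=-\sum_ve_v$. Since $\sum_v(\nu_v-2)=-2$, the sum of the equations (\ref{eq:Gor}) is the same equation for $\Gamma^*$. So the computation applies to $\Gamma^*$ too.
\end{proof}

\subsection{The weight functions} For $m\geq0$ define
\begin{equation}\label{eq:d}
d_v(m)=\sum_{\alpha\in A_v}\Big\lfloor\frac m\alpha\Big\rfloor-\beta_vm,\qquad
\sigma_v(m)=\sum_{j=0}^{m-1}\Big(d_v(j)+1-\frac{\nu_v}{2}\Big).
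\end{equation}
For integers $n\geq1$ and $u$ set
$$\kappa_n(u)=\min\Big\{\tfrac12(y_1^2+\cdots+y_n^2)\,:\, y_i\in\Z,\ y_1+\cdots+y_n=u\Big\}.$$
The minimum is attained when the $y_i$ differ by at most one. Therefore $\kappa_n$ is even, and
\begin{equation}\label{eq:kappa}
\kappa_n(u+1)-\kappa_n(u)=\lfloor u/n\rfloor+\tfrac12\quad(u\geq0).
\end{equation}
In particular, $\kappa_n(u)\geq|u|/2$, with equality for $|u|\leq n$.

For a single node, the next formula is the $\tau$--function of \cite[\S 11]{N05}.

\begin{proposition}\label{prop:w}
The weight functions (\ref{eq:w}) of $\Gamma$ and $\Gamma^*$, reduced to their nodes, are
$$w(\bm)=\sum_{v\in\caln}\sigma_v(m_v)+\sum_{\{v,v'\}}\kappa_\delta(m_v-m_{v'}),\qquad w^*(m)=w(m,\ldots,m).$$
The second sum runs over the edges of the tree on $\caln$.
\end{proposition}

\begin{proof}
Consider a string of $n-1$ vertices with self-intersection $-2$, on which a cycle $l$ has coefficients $x_1,\ldots,x_{n-1}$. Let $x_0$ and $x_n$ be the coefficients of the adjacent nodes, where $x_n=0$ for a leg. The terms of $\chi(l)$ which involve the string add up to
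$$\sum_{i=1}^{n-1}x_i^2-\sum_{i=1}^{n}x_{i-1}x_i=\frac12\sum_{i=1}^n(x_i-x_{i-1})^2-\frac{x_0^2+x_n^2}{2}.$$
For fixed $x_0$ and $x_n$ the minimum is $\kappa_n(x_0-x_n)-(x_0^2+x_n^2)/2$, and different strings can be minimized independently.

A node $v$ with coefficient $m$ contributes $b_vm^2/2+(2-b_v)m/2$ to $\chi(l)$, and it is adjacent to $\nu_v+|A_v|$ strings. By (\ref{eq:b}), the part of $w$ which involves only $m=m_v$ is therefore
$$-\beta_v\frac{m^2}{2}+(2-b_v)\frac m2+\sum_{\alpha\in A_v}\kappa_\alpha(m).$$
This vanishes at $m=0$. By (\ref{eq:kappa}), its increment from $m$ to $m+1$ is
$$d_v(m)+1+\tfrac12(|A_v|-\beta_v-b_v)=d_v(m)+1-\nu_v/2.$$
Hence it equals $\sigma_v(m)$, which proves the first formula. Applied to $\Gamma^*$, this formula shows that $w^*$ has increments $1+\sum_vd_v(m)$. The function $\sum_v\sigma_v(m)$ has the same increments, because $\sum_v(1-\nu_v/2)=1$.
\end{proof}

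\subsection{Local models} We will recognize the above graphs from partial resolutions.

\begin{lemma}\label{lem:model}
Let $Y\to X$ be a proper map which is an isomorphism over $X\setminus\{o\}$. Assume that the reduced fibre over $o$ is a tree $C=\bigcup_{v\in\caln}C_v$ of smooth rational curves. Assume also that there are a Cartier divisor $H$ on $Y$ and an integer $N>0$ such that at each point of $C$ one of the following local descriptions holds:

(i) \ $Y$ is smooth with coordinates $(\xi,u)$, \ $C=\{u=0\}$, \ $H=\dv(u^N)$;

(ii) \ $Y=\{\xi\zeta=\theta^\alpha\}$ with $\alpha\mid N$, \ $C=\{\zeta=\theta=0\}$, \ $H=\dv(\zeta^{N/\alpha})$;

(iii) \ $Y=\{\xi\eta=u^\delta\}$, \ $C=\{u=0\}$, \ $H=\dv(u^N)$.

\noindent Let $A_v$ list the exponents $\alpha\geq 2$ of the points of type (ii) on $C_v$, and suppose that $|A_v|\geq3$. Then the minimal resolution of $(X,o)$ is good, and its graph is $\Gamma$ with $e_v=-(H\cdot C_v)/N$.
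\end{lemma}

\begin{proof}
Resolve the $A_{\alpha-1}$ and $A_{\delta-1}$ points of $Y$ minimally. In case (ii) the strict transform of $C$ meets one end of the resulting string transversally. The function $\zeta$ has order $\alpha$ along $C$, and orders $\alpha-1,\ldots,1$ along the string. In case (iii) the two branches of $C$ meet the two ends, and $u$ has order one along every curve involved.

So the graph has the shape of $\Gamma$, and $H$ pulls back to $NZ$. The projection formula gives $(Z,E_v)=-e_v$ at the nodes, which is equivalent to (\ref{eq:b}). There are no $(-1)$--curves, hence the resolution is minimal.
\end{proof}

\section{The hypersurface family}\label{s:hyp}

\subsection{The resolution graphs} Let $s=2k+1\geq7$. In this section $\Gamma$ is given by the tree with two vertices and the data
\begin{equation}\label{eq:dataA}
\delta=s-4,\qquad A_v=(\underbrace{2,\ldots,2}_{s}),\qquad e_v=\tfrac12\qquad(v=1,2).
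\end{equation}
Thus $\Gamma$ has two nodes with self-intersection $-(k+2)$, joined by a string of $s-5$ vertices. Each node has $s$ legs of length one. The graph $\Gamma^*$ has one node with self-intersection $-(s+1)$ and $2s$ legs of length one.

\begin{proposition}\label{prop:hyp}
For small $t$ the germ $X_t$ of Theorem \ref{th:A} is an isolated singularity. Its minimal resolution graph is $\Gamma$ for $t=0$, and $\Gamma^*$ for $t\neq0$.
\end{proposition}

\begin{proof}
Write $Q_t=xy-tz^2$ and $G=x^s+y^s+z^s$. Then $X_t$ is the hypersurface $\{\rho=Q_t\}$ in the double cover $V=\{\rho^2=G\}$ of $\C^3$.

Blow up the origin of $\C^3$. In any standard chart let $p$ be the equation of the exceptional plane, so that $Q_t=p^2q_t$ and $G=p^sg$. Here $q_t$ and $g$ are the affine equations of the conic $C_t=\{Q_t=0\}\subset\bP^2$ and of the Fermat curve. The normalization $W$ of the pull-back of $V$ is given by
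$$u^2=p\,g,\qquad\mbox{where } u=\rho/p^k.$$
The map $W\to V$ is proper, and it is an isomorphism away from the origin. After division by $p^2$, the equation $\rho=Q_t$ becomes
$$Y_t:\quad q_t=p^{k-2}u.$$
The reduced fibre of $Y_t$ over the origin is $\{p=u=q_t=0\}\simeq C_t$. It is a smooth conic for $t\neq0$, and the pair of lines $xy=0$ for $t=0$.

Each of these two lines meets the Fermat curve transversally in $s$ points, and their common point $(0:0:1)$ is not on the Fermat curve. Hence $C_t$ meets the Fermat curve transversally in $2s$ points for every small $t$.

We apply Lemma \ref{lem:model} with $N=2$ and $H=\dv(p)$, the pull-back of the exceptional plane. At each of the $2s$ points, $(q_t,g,p)$ are local coordinates on the blow-up. Eliminating $q_t$, we get $Y_t=\{gp=u^2\}$, which is model (ii) with $\alpha=2$.

At all other points of $C_t$ the function $g$ is a unit. There $p=u^2/g$, and $u$ together with the two affine coordinates of $\bP^2$ forms a coordinate system on $W$. The equation of $Y_t$ is
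$$q_t=u^{s-4}/g^{k-2}.$$
This is model (i) at the smooth points of $C_t$, and model (iii) with $\delta=s-4$ at the singular point of $C_0$. In particular, near $C_t$ the surface $Y_t$ is smooth away from $C_t$. So $X_t$ is an isolated hypersurface singularity, hence normal.

Finally, $\calO(H)$ restricts to $\calO_{\bP^2}(-1)$ on $C_t$. Thus $e_v=1/2$ for each line, and the corresponding number for the smooth conic is $1$.
\end{proof}

The data (\ref{eq:dataA}) satisfy (\ref{eq:Gor}) with $a=s-2$. Hence Lemma \ref{lem:K} and Proposition \ref{prop:hyp} prove Theorem \ref{th:A}(a).

\subsection{The local minima} Here $\beta_v=k$, so both nodes have the same functions $d$ and $\sigma$, with $d(2i)=i$ and $d(2i+1)=i-k$. Therefore
\begin{equation}\label{eq:steps}
\sigma(2i+1)-\sigma(2i)=i+\tfrac12\quad(i\geq0),\qquad
\sigma(2i-1)-\sigma(2i)=k-i+\tfrac12\quad(i\geq1).
\end{equation}
By Proposition \ref{prop:w},
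$$w(m_1,m_2)=\sigma(m_1)+\sigma(m_2)+\kappa_{s-4}(m_1-m_2),\qquad w^*(m)=2\sigma(m).$$

\begin{proof}[Proof of Theorem \ref{th:A}(b)]
By (\ref{eq:steps}), consecutive values of $\sigma$ are distinct, and its local minima are $0,2,\ldots,2k$. Hence $\ker U$ has rank $k+1$ on $\bH^0(w^*)$. The $k+1$ diagonal points $(2i,2i)$, $0\leq i\leq k$, are strict local minima of $w$ as well.

Now take $1\leq i,j\leq k-1$ with $i\neq j$, and move from $(2i,2j)$ to a neighbouring point. By (\ref{eq:steps}), the sum $\sigma(m_1)+\sigma(m_2)$ increases by at least $3/2$. Since $|2i-2j|+1\leq2k-3=s-4$, the term $\kappa_{s-4}$ changes by $\pm1/2$. So $(2i,2j)$ is a strict local minimum.

Altogether $w$ has at least $(k+1)+(k-1)(k-2)=k^2-2k+3$ strict local minima, and Theorem \ref{th:red} finishes the proof.
\end{proof}

\subsection{The case $s=7$}

\begin{proof}[Proof of Theorem \ref{th:A}(c)]
Here $d(c)\geq0$ for all $c\geq6$. If a maximal coordinate of $(m_1,m_2)$ is lowered from $c+1$ to $c\geq6$, then $w$ changes by at most $-(d(c)+\frac12)+\frac12\leq0$. Hence replacing each coordinate by its minimum with $c$ gives a deformation retraction of $S_n\cap[0,c+1]^2$ onto $S_n\cap[0,c]^2$. So it suffices to work in the square $[0,6]^2$.

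The values of $\sigma$ at $0,\ldots,6$ are $0,\frac12,-2,-\frac12,-2,\frac12,0$. Those of $\kappa_3$ are $0,\frac12,1,\frac32,3,\frac92,6$. Thus $w$ is given by the following table, in which the strict local minima are printed in bold.
$$\begin{array}{c|rrrrrrr}
m_2\backslash m_1&0&1&2&3&4&5&6\\ \hline
0&\mathbf{0}&1&-1&1&1&5&6\\
1&1&1&-1&1&0&4&5\\
2&-1&-1&\mathbf{-4}&-2&\mathbf{-3}&0&1\\
3&1&1&-2&-1&-2&1&1\\
4&1&0&\mathbf{-3}&-2&\mathbf{-4}&-1&-1\\
5&5&4&0&1&-1&1&1\\
6&6&5&1&1&-1&1&\mathbf{0}
\end{array}$$
The set $S_{-4}$ consists of two points and $S_{-3}$ of four points. The set $S_{-2}$ is the boundary of $[2,4]^2$, and $S_{-1}$ is contractible. The set $S_0$ has three contractible components, and $S_n$ is contractible for $n\geq1$. This gives $\bH^0(X_0)$.

The function $w^*$ is the diagonal $0,1,-4,-1,-4,1,0$, followed by an increasing sequence. Its two points of weight $-4$ are first joined at level $-1$. This gives $\bH^0(X_t)$.

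The reduced module of $X_0$ has rank $6$ and that of $X_t$ has rank $5$, so the first is not a subquotient of the second. The operator $U^2$ annihilates the first but not the second, which excludes the opposite relation.
\end{proof}

\begin{remark}
The circle $S_{-2}$ gives $\bH^1(X_0)=\calt_{-4}(1)$, whereas $\bH^1(X_t)=0$. So the Euler characteristic $-\min\chi+\sum_q(-1)^q\rank\bH^q_{red}$ equals $4+6-1=9$ for $X_0$ and $4+5=9$ for $X_t$. In this example the normalized Seiberg--Witten invariant is constant, and it does not detect the failure of the Conjecture.
\end{remark}

\section{The jump of the arithmetic genus}\label{s:pa}

\subsection{The graphs} Fix $r\geq1$. Let $\caln=\{0,1,\ldots,r\}$, where $0$ is joined to each of the other vertices, and take $\delta=12$. The remaining data are
$$A_0=(\underbrace{3,\ldots,3}_{3r},\underbrace{2,\ldots,2}_{5r+4}),\quad e_0=\frac r2;\qquad
A_i=(4,4,4,4,4),\quad e_i=\frac14\quad(1\leq i\leq r).$$
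Then $\beta_0=3r+2$, $b_0=6r+2$, $\beta_i=1$ and $b_i=5$. Condition (\ref{eq:Gor}) holds with $a=11$, since
$$r-2+2r+\frac{5r+4}{2}=\frac{11r}{2},\qquad -1+\frac{15}{4}=\frac{11}{4}.$$
By Lemma \ref{lem:K}, both $\Gamma$ and $\Gamma^*$ have $Z_K^2=-144\cdot\frac{3r}{4}=-108r$.

Let $\epsilon(m)\in\{0,1\}$ be the parity of $m$, and put
$$g(m)=3\lfloor m/3\rfloor+5\lfloor m/2\rfloor-3m,\qquad \gamma(m)=\sum_{j=0}^{m-1}\big(g(j)-\tfrac12\big).$$
The nodes $1,\ldots,r$ have the same functions $d_1$ and $\sigma_1$, and (\ref{eq:d}) gives
$$d_0=rg-2\epsilon,\qquad \sigma_0=r\gamma+\epsilon,\qquad d_1(m)=5\lfloor m/4\rfloor-m.$$
The first values are
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrrrrrrrrr}
m&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
g&0&-3&-1&-1&1&-2&3&0&2&2&4&1&6\\
d_1&0&-1&-2&-3&1&0&-1&-2&2&1&0&-1&3\\
2\gamma&0&-1&-8&-11&-14&-13&-18&-13&-14&-11&-8&-1&0\\
2\sigma_1&0&1&0&-3&-8&-5&-4&-5&-8&-3&0&1&0
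\end{array}
\end{equation}
Since $g(m+6)=g(m)+3$ and $d_1(m+4)=d_1(m)+1$, for $m\geq12$ we have $g(m)\geq3$ and $d_1(m)\geq0$. In particular, $\gamma$ and $\sigma_1$ increase in that range.

\begin{proposition}\label{prop:min}
One has $\min w=-12r$ and $\min w^*=-11r$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:w},
$$w(\bm)=\epsilon(m_0)+\sum_{i=1}^r\Big(\gamma(m_0)+\sigma_1(m_i)+\kappa_{12}(m_0-m_i)\Big).$$
If $m_0\neq6$, then $\gamma(m_0)\geq-7$. As $\sigma_1\geq-4$, this gives $w(\bm)\geq-11r$.

If $m_0=6$, then $\gamma(m_0)=-9$. By (\ref{eq:table}), the minimum of $\sigma_1(m)+\kappa_{12}(6-m)$ is $-3$, attained at $m=4$ and $m=8$. Hence $\min w=-12r$.

On the diagonal we have $w^*(6)=r(-9-2)=-11r$, and the first case gives $w^*(m)\geq-11r$ for all other $m$.
\end{proof}

It remains to realize $\Gamma$ and $\Gamma^*$ in one Gorenstein family. We use the construction of graded rings from $\Q$--divisors due to Pinkham and Demazure \cite{P77,D88}, applied to a family of curves. Condition (\ref{eq:Gor}) is the form which Watanabe's Gorenstein criterion \cite{Wa81} takes in this setting.

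\subsection{A family of curves} Let $T\subset\C$ be a Zariski open neighbourhood of $0$, with coordinate $\lambda$. Let $\calC\to T$ be the blow-up of $\bP^1\times T$ at $r$ distinct points of $\bP^1\times\{0\}$. Its special fibre is a reduced nodal curve $C=\bigcup_{v\in\caln}C_v$, where $C_1,\ldots,C_r$ are the exceptional curves. The other fibres are isomorphic to $\bP^1$.

For each $v$ and each entry $\alpha_j$ of $A_v$, choose a section $P_j$ through a smooth point of $C$ lying on $C_v$. Let $B$ be a sum of further sections, $\beta_v$ of which meet $C_v$. Such sections are provided by the constant sections of $\bP^1\times T$ and by the strict transforms of lines through the blown-up points. We choose all of them through distinct points of $C$, and shrink $T$ so that they are pairwise disjoint. Set
$$D=\sum_j\frac{1}{\alpha_j}P_j-B.$$
Then $D\cdot C_v=e_v>0$, so $D$ is ample over $T$. The line bundle $\mathcal L_m=\calO_\calC(\lfloor mD\rfloor)$ has degree $d_v(m)$ on $C_v$.

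\begin{lemma}\label{lem:flat}
For every $m\geq0$ the restriction $H^0(\calC,\mathcal L_m)\to H^0(C,\mathcal L_m)$ is surjective.
\end{lemma}

\begin{proof}
Write $d_0,d_1$ for $d_0(m),d_1(m)$. Restriction to $C_0$, and to the disjoint union of $C_1,\ldots,C_r$, gives two exact sequences
\begin{gather*}
0\to\calO_{\bP^1}(d_1-1)^{\oplus r}\to\mathcal L_m|_C\to\calO_{\bP^1}(d_0)\to0,\\
0\to\calO_{\bP^1}(d_0-r)\to\mathcal L_m|_C\to\calO_{\bP^1}(d_1)^{\oplus r}\to0.
\end{gather*}
Using (\ref{eq:table}), we distinguish four cases.
\begin{itemize}
\item For $m=1,2,3,5,7$ one has $d_0<0$ and $d_1\leq0$, so $H^0(C,\mathcal L_m)=0$ by the first sequence.
\item For $m=11$ one has $(d_0,d_1)=(r-2,-1)$, so $H^0(C,\mathcal L_m)=0$ by the second.
\item For $m=6$ one has $(d_0,d_1)=(3r,-1)$, so $H^1(C,\mathcal L_m)=0$ by the second.
\item For all other $m$ one has $d_0,d_1\geq0$, so $H^1(C,\mathcal L_m)=0$ by the first.
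\end{itemize}
In every case $h^0(C,\mathcal L_m)=\max\{0,d_0+rd_1+1\}$. This is also the value of $h^0$ on the other fibres. Since $T$ is affine, the claim follows from Grauert's base change theorem.
\end{proof}

\subsection{A Gorenstein threefold}\label{ss:V} Let $\theta$ be a variable, and define
$$R=\bigoplus_{m\geq0}H^0(\calC,\mathcal L_m)\,\theta^m,\qquad V=\Spec R,\qquad
W=\Spec_\calC\bigoplus_{m\geq0}\mathcal L_m\,\theta^m.$$
As $D$ is ample, $R$ is a finitely generated normal domain of dimension three, with $R_0=\calO(T)$. The natural map $W\to V$ is proper. It sends the zero section $\calC\subset W$ onto the curve of vertices $T\subset V$, and it is an isomorphism between their complements.

Away from the $P_j$, the space $W$ is a line bundle over $\calC$. A fibre coordinate is $u=f\theta$, where $f$ is a local equation of $B$. Near a point of $P_j$ choose local coordinates $(\xi,\lambda)$ with $P_j=\{\xi=0\}$, and write $\alpha=\alpha_j$. The algebra $\bigoplus_m\calO_\calC\,\xi^{-\lfloor m/\alpha\rfloor}\theta^m$ is generated by $\theta$ and $\zeta=\theta^\alpha/\xi$. Hence, locally,
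\begin{equation}\label{eq:W}
W=\{(\xi,\zeta,\theta,\lambda)\,:\,\xi\zeta=\theta^\alpha\},\qquad\calC=\{\zeta=\theta=0\}.
\end{equation}
In particular, $V\setminus T$ is smooth.

\begin{lemma}\label{lem:Gor}
The threefold $V$ is Gorenstein at the point $o=0\in T\subset V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}, $R/\lambda R=\bigoplus_{m\geq0}H^0(C,\mathcal L_m)$. For $m<0$ the bundle $\mathcal L_m$ has negative degree on each $C_v$, so the sum may be taken over all $m\in\Z$. As a module over its twelfth Veronese subring, $R/\lambda R$ is therefore the sum of the twelve modules
$$\bigoplus_{n\in\Z}H^0(C,\mathcal L_i\otimes\mathcal L_{12}^{\,n}),\qquad 0\leq i<12.$$
Each is the full module of twisted sections of a sheaf. So its local cohomology at the irrelevant ideal vanishes in degrees $0$ and $1$. Thus $R/\lambda R$ has depth two at the vertex, and $V$ is Cohen--Macaulay at $o$.

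Since every $\alpha_j$ divides $12$, the divisor
$$11D-\sum_j\Big(1-\frac1{\alpha_j}\Big)P_j=\sum_j\Big(\frac{12}{\alpha_j}-1\Big)P_j-11B$$
is integral. By (\ref{eq:Gor}), its degree on $C_v$ is $\nu_v-2=K_\calC\cdot C_v$. A class in $\mathrm{Pic}(\calC)\simeq\Z^{r+1}$ is determined by its degrees on the $C_v$. Hence this is the divisor of a rational $2$--form $\omega$ on $\calC$.

Consider $\Omega=\omega\wedge d\theta/\theta^{12}$. Away from the $P_j$, it is $u^{-12}$ times a local generator of the canonical sheaf of $W$. In the chart (\ref{eq:W}) it equals
$$\zeta^{-12/\alpha}\cdot\frac{d\xi\wedge d\lambda\wedge d\theta}{\xi}$$
up to a unit, and the second factor is again such a generator. So $\Omega$ is regular and nowhere zero on $W\setminus\calC=V\setminus T$. As $V$ is normal and $T$ has codimension two, $\Omega$ trivializes the canonical sheaf of $V$.
\end{proof}

\subsection{The deformation} The special fibre of $\lambda:V\to T$ is reducible. We obtain normal fibres by adding to $\lambda$ a term of higher weight, much as one does for superisolated singularities \cite{Lu87}.

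\begin{proof}[Proof of Theorem \ref{th:B}]
The bundle $\mathcal L_{12}|_C$ has positive degree on each component of a tree of rational curves, so it is globally generated. By Lemma \ref{lem:flat} there is an element $h\in R_{12}$ whose associated section of $\mathcal L_{12}$ vanishes at none of the singular points of $C$. Consider the flat map
$$F=\lambda-h:(V,o)\to(\C,0).$$
Let $X_t$ be the germ of $F^{-1}(t)$ at the point $t\in T\subset V$, and let $Y_t=\{F=t\}\subset W$. By Lemma \ref{lem:Gor}, $X_t$ is Gorenstein for small $t$. Since $h$ vanishes on the zero section, the reduced exceptional curve of $Y_t\to X_t$ is the fibre of $\calC$ over $t$.

The ideal sheaf of $\calO_W$ generated by $\mathcal L_{12}\theta^{12}$ is invertible, with local generator $u^{12}$ or $\zeta^{12/\alpha}$. Let $H$ be the Cartier divisor which it defines on $Y_t$. On the exceptional curve $\calO(-H)$ restricts to $\mathcal L_{12}$. We check the local models of Lemma \ref{lem:model} with $N=12$.

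At a smooth point of a fibre of $\calC$, the function $\lambda$ is part of a coordinate system, and $\partial F/\partial\lambda=1$ along the zero section. So the equation $F=t$ eliminates $\lambda$. This gives model (i) away from the $P_j$, and model (ii) on them, by (\ref{eq:W}).

At a singular point of $C$ there are coordinates on $\calC$ with $\lambda=\xi\eta$, and $h$ is $u^{12}$ times a unit. After rescaling $u$ we get $F=\xi\eta-u^{12}$. So $Y_0$ is of type (iii) with $\delta=12$, and $Y_t$ is smooth there for $t\neq0$.

These descriptions show that $F$ is a submersion on $W\setminus\calC$ in a neighbourhood of $C$. Hence, near $o$, each fibre of $F$ has exactly one singular point. Being Cohen--Macaulay, $X_t$ is therefore normal.

We have $-(H\cdot C_v)/12=D\cdot C_v=e_v$, and on a smooth fibre $D$ has degree $\sum_ve_v$. By Lemma \ref{lem:model}, the minimal resolution graph of $X_0$ is $\Gamma$, and that of $X_t$ is $\Gamma^*$ for $t\neq0$. Thus all links are rational homology spheres, and $Z_K^2=-108r$ for all small $t$. Finally, Theorem \ref{th:red} and Proposition \ref{prop:min} give $p_a(X_0)=12r+1$ and $p_a(X_t)=11r+1$.
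\end{proof}

\begin{remark}
Theorem \ref{th:B} concerns Gorenstein germs, as the Conjecture does. We do not know whether the arithmetic genus can jump in a $Z_K^2$--constant family of hypersurfaces with rational homology sphere links.
\end{remark}

\end{document}
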